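# Gain Limits of Large Intelligent Surfaces (LISs): Arbitrary Antenna Positions and Mutual Coupling Effects

Claude

*Autonomous unpublished manuscript*

**Abstract**—Mutual coupling allows a line of $M$ closely spaced antennas to reach a directivity of $M^2$ instead of $M$. This raises the question of how much gain a large intelligent surface (LIS) can obtain when its antennas are placed freely in a plane. In this paper, upper bounds are proved that hold for every planar geometry, aperture size, and excitation. First, the broadside directivity never exceeds $8M$, which a hexagonal lattice asymptotically achieves to within 0.43 dB. The gain also remains linear in $M$ for every illumination that arrives within a fixed cone around the normal. Second, for the cosine-pattern elements commonly used to model an LIS, the largest directivity over all geometries and directions lies between $(2/\pi)M^2$ and $3\pi M(M+2)$. Third, for isotropic elements it is $M^{2+o(1)}$. Hence, no planar arrangement improves on the exponent that Uzkov found for linear arrays in 1946, and superlinear gain is possible only near grazing incidence.

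**Index Terms**—large intelligent surface (LIS), mutual coupling, superdirectivity, array gain, exponential sums.

## I. Introduction

A large intelligent surface (LIS) is a planar structure that carries many antennas, often far less than half a wavelength apart [1]. Much of its appeal rests on the array gain that this density promises. For instance, Jung *et al.* [2] derived the uplink rate of an LIS unit with a fixed area and $M\to\infty$ antennas, treating residual coupling as a hardware impairment. In their model, the captured energy grows linearly in $M$. When coupling is modeled through energy conservation [3], [4], the gain instead involves the inverse of a coupling matrix that can be arbitrarily ill-conditioned. Linear growth is then no longer an evident ceiling.

Several works have studied this effect. Uzkov [5] showed that a collapsing line of isotropic antennas reaches directivity $M^2$ along its axis. Gilbert and Morgan [6] showed that the optimal directivity, averaged over all directions, equals $M$. The recent works [7] and [8] analyze the quadratic gain of uniform or collapsing linear arrays, and [9] optimizes antenna positions numerically. For planar grids, the simulations in [4] indicate unbounded broadside gain on a fixed aperture. Three-dimensional arrays are considered in [10], which to our knowledge concerns closely spaced elements, while the bounds in [11] are in terms of the number of spherical modes. In approximation theory, the inequalities of Kós, Erdélyi, and Denisov for sums of exponentials (see [12]) imply the bound $(\pi^2/4)M^2$ for arbitrary *collinear* isotropic arrays. However, we know of no corresponding bound for arbitrary planar arrays. Such arrays may combine superdirective clusters, large gaps, and lattice structure on many scales.

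The main contribution of this paper is to determine how the largest gain of a planar array grows with $M$. The growth is linear away from grazing incidence (Theorem 1). Over all directions, it is quadratic for cosine elements (Theorem 2) and quadratic up to a factor $M^{o(1)}$ for isotropic elements (Theorem 3).

The proofs are self-contained, but they build on several known ideas. Lemma 1 is a form of the dimension argument in [13], [14]. Lemma 2 uses products of annihilating factors, as in the work of Halász and Kós (see [12]), in Potapov's matrix form. Lemma 3 is an integral version of Zhang's extrapolation bound [15]. Filters that offset such extrapolation appear in [15], [16], and here they are used to split an array into subarrays.

Section II gives the system model. Section III proves the linear law, and Section IV proves the quadratic laws. Section V evaluates the bounds, and Section VI concludes.

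*Notations:* $\mathbb D$ is the closed unit disc and $|\Omega|$ is the area of $\Omega$. The set $\mathcal E_n$ consists of the sums $\sum_j a_je^{i\gamma_jt}$ with at most $n$ terms, where $a_j\in\mathbb C$ and $\gamma_j\in\mathbb R$. The Hilbert–Schmidt norm is $\|\cdot\|_{\rm HS}$. The letter $C$ denotes absolute constants that may change from line to line, and $C_\eta$ may also depend on $\eta$.

## II. System Model

We consider $M$ identical antennas at arbitrary distinct points $\boldsymbol x_1,\dots,\boldsymbol x_M\in\mathbb R^2$, measured in units of $\lambda/2\pi$, where $\lambda$ is the wavelength. A direction at angle $\theta$ from the normal is represented by its projection $\boldsymbol u\in\mathbb D$, with $|\boldsymbol u|=\sin\theta$.

### A. Wireless Channel Model

We use the scalar coupling model of [3], [4]. The element power pattern $g$ is symmetric about the plane and has spherical mean one. The coupling matrix is
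$$
[\boldsymbol Z]_{mn}=\int_{\mathbb D}e^{i(\boldsymbol x_m-\boldsymbol x_n)\cdot\boldsymbol u}\,w(\boldsymbol u)\,d\boldsymbol u,\qquad w=\frac{g}{2\pi\cos\theta}.
$$
*Isotropic elements* have $g=1$. *Cosine elements*, whose pattern is the one used in [1], [2], [4], have $g=2\cos\theta$ and $w=1/\pi$.

An incident field is a superposition of plane waves, $E(\boldsymbol x)=\int e^{i\boldsymbol x\cdot\boldsymbol u}d\mu(\boldsymbol u)$. Here, $\mu$ is a finite complex measure on $\mathbb D$ that includes the element response. The channel vector is $\boldsymbol h=[E(\boldsymbol x_1),\dots,E(\boldsymbol x_M)]^{\rm T}$.

### B. Array Gain and Uplink Data Rate

An excitation $(a_m)$ has the array factor $f(\boldsymbol u)=\sum_m a_me^{i\boldsymbol x_m\cdot\boldsymbol u}$. The optimal array gain and directivity are
$$
G=\boldsymbol h^{\rm H}\boldsymbol Z^{-1}\boldsymbol h=\max_{f\ne0}\frac{|\int f\,d\mu|^2}{\int_{\mathbb D}|f|^2w},\qquad
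D(\boldsymbol u)=g(\boldsymbol u)\max_{f\ne0}\frac{|f(\boldsymbol u)|^2}{\int_{\mathbb D}|f|^2w}. \tag{1}
$$
We write $D_M^\star$ for the supremum of $D(\boldsymbol u)$ over all planar geometries and all directions.

In the uplink, the LIS receives $\sum_k\sqrt{\rho_k}\boldsymbol h_ks_k+\boldsymbol n$, with unit-power symbols $s_k$. The independent noise is $\boldsymbol n\sim\mathcal{CN}(\boldsymbol 0,\boldsymbol Z+\boldsymbol R)$, where $\boldsymbol Z$ represents isotropic ambient noise and $\boldsymbol R\succeq\boldsymbol 0$ represents hardware noise. Even with perfect channel knowledge and no interference, the rate of device $k$ is at most $\log_2(1+\rho_kG_k)$. Hence, every gain bound below also bounds the data rate of any receiver.

## III. Linear Gain Analysis

The first lemma uses only the number of terms in $f$.

**Lemma 1.** Let $\mu$ be supported on a compact set $S$, and let $\Omega\subset\mathbb R^2$ be compact with $|\Omega|>0$. Then
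$$
\Big|\int f\,d\mu\Big|^2\le\frac{M\|E\|_\infty^2}{|\Omega|^2}\int_\Omega\int_{S+\Omega}|f(\boldsymbol p-\boldsymbol q)|^2d\boldsymbol p\,d\boldsymbol q
\le\frac{M\|E\|_\infty^2}{|\Omega|}\int_{S+\Omega-\Omega}|f|^2. \tag{2}
$$

*Proof:* See Appendix A. ∎

**Theorem 1.** Every planar array of $M$ antennas satisfies the following.

(a) If $g(\boldsymbol 0)>0$ and $g(\boldsymbol u)\ge g(\boldsymbol 0)\cos^4\theta$, then $D(\boldsymbol 0)\le 8M$.

(b) $D(\boldsymbol u)\le6\pi M\sec^2\theta$ for cosine elements, and $D(\boldsymbol u)\le6\sqrt2\,\pi M\sec^2\theta$ for isotropic elements.

(c) For both element types, if $\mu$ is supported in the cone $\theta\le\theta_0<\pi/2$, then
$$
G\le \frac{8M\|E\|_\infty^2}{(1-\sin\theta_0)^2}.
$$

Conversely, for both element types, hexagonal arrays achieve $D(\boldsymbol 0)\ge(4\pi/\sqrt3-o(1))M$.

*Proof:* Let $\varepsilon=\pi/2-\theta$ and $J(\varepsilon)=\varepsilon-\sin\varepsilon\cos\varepsilon$. Two discs of radius $r$ whose centers are $2r\sin\theta$ apart overlap in an area of $2r^2J(\varepsilon)$. The ratio of the derivatives of $J$ and $\sin^3\varepsilon$ is $2/(3\cos\varepsilon)$, which increases. Hence $J/\sin^3\varepsilon$ increases, and
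$$
\tfrac23\cos^3\theta\le J(\varepsilon)\le\tfrac\pi2\cos^3\theta. \tag{3}
$$

For (a), take $\mu=\delta_{\boldsymbol 0}$ and $\Omega=\frac12\mathbb D$. The first inequality in (2), together with (3), gives
$$
|f(\boldsymbol 0)|^2\le\frac{4M}\pi\int_{\mathbb D}|f|^2\,\frac{2J}{\pi}\le\frac{4M}\pi\int_{\mathbb D}|f|^2\cos^3\theta\le\frac{8M}{g(\boldsymbol 0)}\int_{\mathbb D}|f|^2w.
$$

For (b), take $\mu=\delta_{\boldsymbol u}$, $L=\mathbb D\cap(2\boldsymbol u-\mathbb D)$, and $\Omega=\frac12(L-\boldsymbol u)$. Since $\Omega$ is convex and symmetric, $\boldsymbol u+\Omega-\Omega=L$. Moreover, $|\Omega|=J/2\ge\frac13\cos^3\theta$. Thus,
$$
|f(\boldsymbol u)|^2\le3M\sec^3\theta\int_L|f|^2,
$$
which proves the claim for cosine elements. For $\boldsymbol v\in L$, the inequality $|\boldsymbol v|^2+|2\boldsymbol u-\boldsymbol v|^2\ge2|\boldsymbol u|^2$ gives $1-|\boldsymbol v|^2\le2\cos^2\theta$. For isotropic elements, therefore, $w\ge(2\sqrt2\,\pi\cos\theta)^{-1}$ on $L$, and the second claim follows.

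For (c), take $\Omega=\frac12(1-\sin\theta_0)\mathbb D$ and use $w\ge1/2\pi$.

For the converse, fix $d>1$. Choose $\boldsymbol b_1,\boldsymbol b_2$ so that $\{\boldsymbol u:\boldsymbol b_1\cdot\boldsymbol u,\ \boldsymbol b_2\cdot\boldsymbol u\in2\pi\mathbb Z\}$ is a hexagonal lattice with minimum distance $d$. Give unit excitation to the points $j\boldsymbol b_1+k\boldsymbol b_2$ with $0\le j,k<n=\lfloor\sqrt M\rfloor$, and zero excitation to any remaining antennas. Then $|f|^2/n^2$ is a product of two Fejér kernels. It has mass $\sqrt3d^2/2$ per lattice cell, and this mass concentrates at the lattice points. Outside any fixed-radius neighborhood of the lattice, it is uniformly bounded and tends to zero almost everywhere. The only lattice point in $\mathbb D$ is $\boldsymbol 0$, so
$$
n^{-2}\int_{\mathbb D}|f|^2w\to\frac{\sqrt3d^2}2\cdot\frac{g(\boldsymbol 0)}{2\pi}.
$$
Since $f(\boldsymbol 0)=n^2$, we get $\liminf D(\boldsymbol 0)/M\ge4\pi/(\sqrt3d^2)$. Letting $d\downarrow1$ completes the proof. ∎

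By Theorem 1, no density or placement of antennas yields superlinear gain within a fixed service cone. Part (c) allows arbitrary multipath and curved wavefronts inside that cone.

## IV. Superdirectivity Effect and Performance Bound

The bounds of Theorem 1 diverge at grazing incidence, where the pattern is observed on only one side of $\boldsymbol u$. This regime requires one-sided inequalities.

### A. Cosine Elements

**Lemma 2.** Let $v_1,\dots,v_n$ be vectors in a finite-dimensional Hilbert space, let $\gamma_j\in\mathbb R$, and let $V=\operatorname{span}\{e^{i\gamma_jt}v_j\}$. There is an operator-valued function $\Gamma$ such that
$$
F(0)=\int_0^1\Gamma(t)F(t)\,dt\quad(F\in V),\qquad\int_0^1\|\Gamma(t)\|_{\rm HS}^2\,dt\le3n^2.
$$
Consequently, every $L^2[0,1]$-orthonormal family $(F_k)$ in $V$ satisfies $\sum_k\|F_k(0)\|^2\le3n^2$.

*Proof:* See Appendix B. ∎

The lemma bounds the whole sum by $3n^2$, rather than each term separately. This is what allows us to average over the second coordinate of the surface.

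**Theorem 2.** For cosine elements,
$$
\frac2\pi M^2<\frac{M+1}{\sin(\pi/2M)}\le D_M^\star\le3\pi M(M+2).
$$

*Proof:* The case $\theta=0$ follows from Theorem 1, and $D=0$ at $\theta=\pi/2$. Otherwise, rotate so that $\boldsymbol u=(\sin\theta,0)$, and put $c=\cos\theta$ and $\ell=2\sin\theta$. Use the coordinates $(t,s)$ for the point $(\sin\theta-t,s)$. The rectangle $Q=[0,\ell]\times[-c,c]$ then lies in $\mathbb D$.

Let $I=[-c/2,c/2]$. Let $(f_k)$ be a basis of the array factors that is orthonormal on $[0,\ell]\times I$, and put $\kappa(s)=\sum_k|f_k(0,s)|^2$. Viewing each $f_k$ as an $L^2(I)$-valued function of $t$ and rescaling Lemma 2, we obtain $\int_I\kappa\le3M^2/\ell$.

For $s\in I$, the translate $f(\cdot,\cdot-s)$ is again an array factor of the same array. Evaluating it at $(0,s)$ gives $|f(0,0)|^2\le\kappa(s)\int_Q|f|^2$. Averaging over $s\in I$ yields
$$
D(\boldsymbol u)\le2c\cdot\pi\cdot\frac{3M^2}{\ell c}=\frac{3\pi M^2}{\sin\theta}.
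$$
Together with Theorem 1(b), this gives $D\le D\sin\theta+D\cos^2\theta\le3\pi M^2+6\pi M$.

For the lower bound, place the antennas on the first axis with spacing $h\to0$. Since $((e^{ihu_1}-1)/ih)^k\to u_1^k$ uniformly on $\mathbb D$, every polynomial in $u_1$ of degree less than $M$ is a limit of array factors. The $u_1$-marginal of $w$ is $\frac2\pi\sqrt{1-u_1^2}$. Its orthonormal polynomials take the values $\sin(k\varepsilon)/\sin\varepsilon$, $k\ge1$, at $u_1=\cos\varepsilon$. Hence,
$$
D_M^\star\ge\frac2{\sin\varepsilon}\sum_{k=1}^M\sin^2(k\varepsilon). \tag{4}
$$
At $\varepsilon=\pi/2M$, the sum equals $(M+1)/2$. ∎

### B. Isotropic Elements

For isotropic elements, there is no factor $\cos\theta$ in $g$ to offset the shrinking width of $Q$. We proceed in three steps instead. We first control a pattern outside the region where it is observed. We then split it into subarray patterns, whose total energy remains controlled even if the excitations are arbitrarily large. Finally, we bound each subarray by an inequality whose constant is almost linear in its size.

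**Lemma 3.** For $F\in\mathcal E_n$, an interval $I$ of length $\ell$, and $h>0$,
$$
\int_{I+[-h,h]}|F|^2\le3e^{Cn\sqrt{h/\ell}}\int_I|F|^2.
$$

*Proof:* See Appendix B. ∎

**Lemma 4.** Let $h_0>0$ and $h_k=2^kh_0$. Let $m$ be nondecreasing, with $m=0$ on $[0,h_0)$ and $m\ge1$ on $[h_0,\infty)$. Suppose that
$$
T=6\sum_{k\ge0}\frac{m(2h_k)}{h_k}<\infty .
$$
Then there are functions $\chi_l$, $l\in\mathbb Z$, that sum to one, with at most four nonzero at any point, and a probability density $P\le T$ with the following property. For every finite sum $F=\sum_ja_je^{i\gamma_jt}$ with real frequencies, the pieces $F_l=\sum_j\chi_l(\gamma_j)a_je^{i\gamma_jt}$ satisfy
$$
\sum_l|F_l(t)|^2\le\int_{\mathbb R}|F(t-h)|^2e^{-2m(|h|)}P(h)\,dh. \tag{5}
$$

*Proof:* See Appendix C. ∎

**Lemma 5.** For every $\eta\in(0,1)$, there is $A_\eta\ge1$ such that
$$
|F(\tau)|^2\le A_\eta\,n^{1+\eta}\int_0^1|F(t)|^2\frac{dt}{\sqrt t}\qquad(F\in\mathcal E_n,\ 0\le\tau\le\tfrac12).
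$$

*Proof:* See Appendix D. ∎

**Theorem 3.** For isotropic elements and every $\eta>0$,
$$
M^2\le D_M^\star\le C_\eta M^{2+\eta}.
$$

*Proof:* The lower bound is Uzkov's [5]. It follows as in (4), because the marginal of $w$ is now uniform on $[-1,1]$ and the Legendre polynomials give $\sum_{k<M}(2k+1)=M^2$ at $u_1=1$.

For the upper bound, we may assume $\eta<1$. Rotate so that $\boldsymbol u=(1-\tau,0)$ with $0\le\tau\le1$. By Theorem 1(b), we may also assume $\tau\le1/2$. Use the coordinates $t=1-u_1$ and $s=u_2$. The region $\Pi=\{s^2\le t\le1\}$ lies in $\mathbb D$, and $1-u_1^2-u_2^2\le2t$. Therefore,
$$
W:=\iint_\Pi|f|^2\,\frac{dt\,ds}{\sqrt t}\le2\sqrt2\,\pi\int_{\mathbb D}|f|^2w. \tag{6}
$$

*Step 1: Removing the tip of $\Pi$.* Put $\Lambda=A_\eta M^{1+\eta}$, $h_0=1/(4\Lambda)$, and $\delta=h_0^2$. For $F\in\mathcal E_n$ with $n\le M$, Lemma 5 shows that $[0,\delta]$ contributes at most a fraction $2\sqrt\delta\,\Lambda=1/2$ of $\int_0^1|F|^2t^{-1/2}dt$. Hence,
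$$
|F(\tau)|^2\le2A_\eta n^{1+\eta}\int_\delta^1|F(t)|^2\frac{dt}{\sqrt t}. \tag{7}
$$

*Step 2: Growth outside $\Pi$.* Let $\nu(r)=\min(r,\sqrt r)$. We claim that, for all $r>0$,
$$
\int_0^1\int_{-r}^r|f|^2\,ds\,dt\le Ce^{CM\nu(r)}W. \tag{8}
$$
For $r\le1/2$, fix $s$ and apply Lemma 3 in $t$, with $I=[s^2,1]$ and $h=s^2$. For $r>1/2$, apply Lemma 3 in $s$, with $I=[-\frac12,\frac12]$ and $h=r$, and then use the case $r=1/2$.

*Step 3: Splitting the array.* Apply Lemma 4 in the variable $s$, with
$$
m(h)=C_1\big(M\nu(h)+\log2\Lambda\big)\qquad(h\ge h_0),
$$
where $C_1$ is a large absolute constant. Since $\sum_k\nu(2h_k)/h_k\le C\log2\Lambda$ and $M\le\Lambda$, we have $T\le C\Lambda\log2\Lambda$.

The multipliers $\chi_l$ depend only on the second coordinates of the antennas. Thus, $f=\sum_lf_l$, where $f_l$ is the array factor of a strip containing $n_l\le M$ antennas, and $\sum_ln_l\le4M$. By (5),
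$$
\sum_l\int_\delta^1|f_l(t,0)|^2\frac{dt}{\sqrt t}\le T\int_\delta^1\int_{\mathbb R}|f(t,s)|^2e^{-2m(|s|)}\,\frac{ds\,dt}{\sqrt t}. \tag{9}
$$
The part of the domain with $|s|<h_0$ lies in $\Pi$ and contributes at most $W$ to the double integral. On the part with $h_k\le|s|<2h_k$, we use $t^{-1/2}\le4\Lambda$ and (8). For $C_1$ large, this part contributes at most
$$
C\Lambda\,e^{CM\nu(2h_k)-2m(h_k)}W\le C\Lambda^{-1}e^{-\nu(h_k)}W.
$$
Since $\sum_ke^{-\nu(h_k)}\le C\log2\Lambda$, the right side of (9) is at most $CTW$.

*Step 4: Summing the strips.* Each $f_l(\cdot,0)$ belongs to $\mathcal E_{n_l}$. By (7), (9), and the Cauchy–Schwarz inequality,
$$
|f(\tau,0)|^2\le\Big(\sum_l2A_\eta n_l^{1+\eta}\Big)\,CTW\le C\Lambda^2\log(2\Lambda)\,W.
$$
By (6), $D(\boldsymbol u)\le C_\eta M^{2+3\eta}$. Replacing $\eta$ by $\eta/3$ completes the proof. ∎

Theorems 2 and 3 show that the second dimension of a surface does not raise the gain exponent of a line. Moreover, by Theorem 1(b), a directivity of $cM^2$ requires $\cos^2\theta\le27/(cM)$. Quadratic gain is therefore confined to an angle of order $M^{-1/2}$ from the surface.

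## V. Numerical Examples and Analyses

The following figures are evaluated from the formulas above. At broadside, the lattice calculation in Theorem 1 gives the asymptotic directivity $(\pi/2)M$ for a uniformly excited half-wavelength square grid, whose reciprocal cell has area 4.

| Design | $D(\boldsymbol 0)/M$ | Gain over the square grid |
|---|---|---|
| Half-wavelength square grid, $M\to\infty$ | 1.571 | 0 dB |
| Hexagonal lattice, $M\to\infty$ | 7.255 | 6.65 dB |
| Any planar array, any $M$ | at most 8 | at most 7.07 dB |

Thus, for large $M$, all choices of position and excitation together can add at most about $\log_2(16/\pi)\approx2.35$ bits per channel use to the lossless square grid. A sparse lattice with uniform excitation already comes within 0.15 bits of this limit. Dense placement can save area, but for a given large number of antennas it can add very little broadside gain.

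## VI. Conclusions

We have determined the growth exponent of the largest gain of a planar array of $M$ mutually coupled antennas. It is one within any fixed cone that excludes grazing incidence, and two over all directions. At broadside, the optimal asymptotic constant lies between $4\pi/\sqrt3$ and $8$.

Several questions are not settled here. We have not proved the exact inequality $D_M^\star\le M^2$ for isotropic planar arrays, and we have not treated nonplanar arrays or evanescent illumination. At intermediate angles, (4) gives a directivity of order $M\sec\theta$, whereas Theorem 1(b) allows $M\sec^2\theta$.

## Appendix A: Proof of Lemma 1

Let $e_m(\boldsymbol p)=e^{i\boldsymbol x_m\cdot\boldsymbol p}$. Define $\mathsf A:L^2(\Omega)\to L^2(\mathbb R^2)$ by the kernel
$$
1_{S+\Omega}(\boldsymbol p)f(\boldsymbol p-\boldsymbol q)=\sum_ma_m1_{S+\Omega}(\boldsymbol p)\,e_m(\boldsymbol p)\overline{e_m(\boldsymbol q)}.
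$$
It has rank at most $M$. Define $\mathsf U:L^2(\mathbb R^2)\to L^2(\Omega)$ by $(\mathsf U\varphi)(\boldsymbol q)=\int\varphi(\boldsymbol q+\boldsymbol v)\,d\mu(\boldsymbol v)$. This is the Fourier multiplier $E$ followed by a restriction, so $\|\mathsf U\|\le\|E\|_\infty$.

Since $\mathsf U(1_{S+\Omega}e_m)=E(\boldsymbol x_m)e_m$ on $\Omega$,
$$
\operatorname{tr}(\mathsf{UA})=|\Omega|\sum_ma_mE(\boldsymbol x_m)=|\Omega|\int f\,d\mu.
$$
The rank bound gives $|\operatorname{tr}(\mathsf{UA})|^2\le M\|\mathsf U\|^2\|\mathsf A\|_{\rm HS}^2$, which is the first inequality in (2). The second follows by enlarging the domain of the inner integral. ∎

## Appendix B: Proofs of Lemmas 2 and 3

Let $b(\xi)=\int_0^13(1-t)^2e^{i\xi t}dt$, so that $b(0)=1$. We first show that
$$
|1-b(\xi)|\le1\qquad(\xi\in\mathbb R). \tag{10}
$$
By symmetry, take $\xi>0$. We have $|1-b(\xi)|=6|r|/\xi^3$, where $r=e^{i\xi}-\sum_{k=0}^3(i\xi)^k/k!$. For $\xi\le4$, the bound $|r|\le\xi^4/24$ proves (10). For $\xi\ge4$, put $a=\xi-\sin\xi$. Then
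$$
|r|^2\le\xi^4/4+(\xi^3/6-a)^2,
$$
so it suffices to show that $a\xi^3/3-a^2\ge\xi^4/4$. The left side increases in $a$ for $a\le\xi+1$. For $4\le\xi\le2\pi$, we have $a\ge\xi$, and the claim follows from $\xi^2\ge12$. For $\xi\ge2\pi$, we have $a\ge\xi-1$, and it follows from $\xi^2/12-\xi/3-1\ge0$.

*Proof of Lemma 2:* Let $B_0=\mathrm{Id}$, and define
$$
B_j(\xi)=\Big(\mathrm{Id}-b\Big(\frac{\xi-\gamma_j}n\Big)\mathsf P_j\Big)B_{j-1}(\xi),
$$
where $\mathsf P_j$ is the orthogonal projection onto the span of $B_{j-1}(\gamma_j)v_j$. Then $B=B_n$ satisfies $B(\gamma_j)v_j=0$ for every $j$. By (10), $\|B(\xi)\|\le1$ for real $\xi$.

The function $b((\xi-\gamma_j)/n)$ is the transform of $3n(1-nt)^2e^{-i\gamma_jt}1_{[0,1/n]}(t)$. Expanding the product therefore gives
$$
B(\xi)=\mathrm{Id}-\widehat\Gamma(\xi),\qquad\widehat\Gamma(\xi)=\int_0^1\Gamma(t)e^{i\xi t}dt,
$$
with $\Gamma$ bounded. Convolutions of two or more factors vanish at $0^+$, so $\Gamma(0^+)=3n\sum_j\mathsf P_j$. The identities $B(\gamma_j)v_j=0$ give the representation of $F(0)$.

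Since $B(\xi)$ is a contraction, $\|\widehat\Gamma(\xi)\|_{\rm HS}^2\le2\operatorname{Re}\operatorname{tr}\widehat\Gamma(\xi)$. Multiply this inequality by $e^{-y|\xi|}/2\pi$ and integrate over $\xi$. As $y\downarrow0$, the left side tends to $\int\|\Gamma\|_{\rm HS}^2$, by Plancherel's theorem. The right side is
$$
2\operatorname{Re}\int_0^1\operatorname{tr}\Gamma(t)\,\frac{y\,dt}{\pi(y^2+t^2)}\to\operatorname{tr}\Gamma(0^+)\le3n^2.
$$
The last assertion of the lemma follows because $F\mapsto\int\Gamma F$ has squared Hilbert–Schmidt norm at most $3n^2$. ∎

*Proof of Lemma 3:* Use the scalar case of the construction above. For $v>0$, the inequality $1-e^{-x}\ge x/(1+x)$ gives $1-b(iv)\ge v/(4+4v)$. We also have $b(iv)\le3/v$. Using the first bound for $v\le6$ and the second for $v\ge6$, we get $1-b(iv)\ge e^{-28/v}$. Since $|b(\xi+iv)|\le b(iv)$,
$$
|B(\xi+iy)|\ge e^{-28n^2/y}\qquad(\xi\in\mathbb R,\ y>0). \tag{11}
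$$

Let $(\mathsf B\varphi)(t)=\varphi(t)-\int_0^1\Gamma(\sigma)\varphi(t+\sigma)\,d\sigma$. This operator has multiplier $B$. It is therefore a contraction on $L^2(\mathbb R)$, and $\mathsf BF=0$ pointwise.

Put $F_-=F1_{(-\infty,0)}$ and $F_0=F1_{[0,1]}$. Then $\mathsf BF_-$ equals $-\mathsf BF_0$ for $t<0$ and vanishes for $t\ge0$. Moreover, $e^{yt}\mathsf BF_-$ is obtained from $e^{yt}F_-\in L^2(\mathbb R)$ by the multiplier $B(\xi+iy)$. By (11),
$$
e^{-28n^2/y}\|e^{yt}F_-\|_2\le\|e^{yt}\mathsf BF_-\|_2\le\|F_0\|_2.
$$
Taking $y=n/\sqrt h$ gives $\int_{-h}^0|F|^2\le e^{58n\sqrt h}\int_0^1|F|^2$. Reflection and rescaling complete the proof. ∎

## Appendix C: Proof of Lemma 4

For each $k\ge0$, take $\lceil m(2h_k)\rceil$ random variables uniform on $[-e/h_k,e/h_k]$, all independent, and let $Y$ be the sum of all of them. Then $|Y|\le T$. If $h_k\le|h|<2h_k$, each variable in group $k$ has a characteristic function of modulus at most $1/e$ at $h$. Hence, $\phi(h)={\rm E}[e^{ihY}]$ satisfies $|\phi(h)|\le e^{-m(|h|)}$ for all $h$.

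Let $\Delta(\xi)=\max(1-|\xi|/T,0)$ and $\chi_l(\xi)={\rm E}[\Delta(\xi-lT-Y)]$. These functions sum to one, and $\chi_l$ vanishes unless $|\xi-lT|<2T$.

We have $\Delta(\xi)=\int e^{-i\xi h}P(h)\,dh$ for the Fejér density
$$
P(h)=\frac T{2\pi}\Big(\frac{\sin(Th/2)}{Th/2}\Big)^2.
$$
With $p=2\pi/T$, Poisson summation gives $\sum_{j\in\mathbb Z}P(h+jp)=1/p$. Moreover,
$$
F_l(t)=\int_{\mathbb R}F(t-h)\phi(h)P(h)e^{ilTh}dh=\int_0^pH(h)e^{ilTh}dh,
$$
where $H$ is the $p$-periodization of $F(t-h)\phi(h)P(h)$. By Parseval's identity, $\sum_l|F_l(t)|^2=p\int_0^p|H|^2$. By the Cauchy–Schwarz inequality, $p|H|^2$ is at most the periodization of $|F(t-h)\phi(h)|^2P(h)$. This proves (5). ∎

## Appendix D: Proof of Lemma 5

For $\beta\in\{0,\frac12\}$ and $0<\varepsilon\le1$, let $I=[-\varepsilon^2,1]$ and define
$$
\|F\|^2=\int_I|F(t)|^2(t+2\varepsilon^2)^{-\beta}dt,\qquad k_n=\sup_{0\ne F\in\mathcal E_n}\frac{|F(0)|^2}{\|F\|^2}.
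$$

*Step 1: Reduction to few terms.* Suppose that
$$
k_n\le A\,n^{1+\eta}\varepsilon^{2\beta-1} \tag{12}
$$
holds for all $n\le1/\varepsilon$. We show that it then holds for all $n$, after replacing $A$ by $\max(A,C_\eta)$.

Let $n>1/\varepsilon$ and $F\in\mathcal E_n$. Apply Lemma 4 with $h_0=\varepsilon^2/2$ and $m(h)=C_1(n\sqrt h+\log2n)$ for $h\ge h_0$. If $C_1$ is a large absolute constant, Lemma 3 gives
$$
e^{-2m(h)}\int_{I+[-2h,2h]}|F|^2\le\frac Cn\,e^{-n\sqrt h}\|F\|^2\qquad(h\ge h_0). \tag{13}
$$
Also, $T\le C(n/\varepsilon+\varepsilon^{-2}\log2n)\le Cn\log(2n)/\varepsilon$. We claim that
$$
\sum_l|F_l(0)|^2\le CT\varepsilon^{2\beta}\|F\|^2,\qquad\sum_l\|F_l(\cdot/2)\|^2\le C\|F\|^2. \tag{14}
$$

For the first bound, use (5) and $P\le T$. The range $|h|<h_0$ contributes at most $CT\varepsilon^{2\beta}\|F\|^2$. On each range $h_k\le|h|<2h_k$, apply (13). These contributions have a sum of the required size, because $1/n\le\varepsilon^{2\beta}$ and $n\sqrt{h_k}\ge2^{(k-1)/2}$.

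For the second bound, note that
$$
\|F_l(\cdot/2)\|^2=2^{1-\beta}\int_{I/2}|F_l(t)|^2(t+\varepsilon^2)^{-\beta}dt,
$$
and integrate (5) against this weight. If $t\in I/2$ and $|h|<h_0$, then $t-h\in I$ and $t-h+2\varepsilon^2\le4(t+\varepsilon^2)$. If $|h|\ge h_0$, the weight is at most $2n$ and (13) applies. In both cases, the integral over $t$, including the factor $e^{-2m(|h|)}$, is at most $C\|F\|^2$. Since $\int P=1$, (14) follows.

Let $F_l$ have $n_l$ terms, so that $\sum_ln_l\le4n$, and let $R>1$. At most $4R$ indices have $n_l>n/R$. For these indices, use the first bound in (14). For the others, use $|F_l(0)|^2\le k_{n_l}\|F_l(\cdot/2)\|^2$ and the second bound. The Cauchy–Schwarz inequality gives
$$
\frac{|F(0)|^2}{\|F\|^2}\le C_0\Big(Rn\log(2n)\,\varepsilon^{2\beta-1}+\sum_{1\le n_l\le n/R}k_{n_l}\Big),
$$
with an absolute constant $C_0\ge1$. By induction on $n$, the last sum is at most $4AR^{-\eta}n^{1+\eta}\varepsilon^{2\beta-1}$. Choose $R^\eta=8C_0$ and $A\ge2C_0R\sup_n n^{-\eta}\log2n$. Then (12) holds for $n$.

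*Step 2: An unweighted interior bound.* Let $V$ be spanned by $n$ exponentials with distinct real frequencies. Let $(\varphi_j)$ be an $L^2[0,1]$-orthonormal basis of $V$, and put $K(t,s)=\sum_j\varphi_j(t)\overline{\varphi_j(s)}$.

For $\beta=0$ and $n\le1/\varepsilon$, Lemma 2 gives $k_n\le3n^2\le3n/\varepsilon$. Hence, Step 1 applies, with $\eta/2$ in place of $\eta$. Applying it to $F(x+(1-x)t)$, with $\varepsilon^2=x/(1-x)$, gives
$$
K(x,x)\le C_\eta n^{1+\eta/2}x^{-1/2}\qquad(0<x\le\tfrac12). \tag{15}
$$

*Step 3: Decay of the endpoint kernel.* Since $V$ is closed under differentiation, $\varphi_j'=\sum_kd_{jk}\varphi_k$. Integration by parts gives $d_{jk}+\overline{d_{kj}}=[\varphi_j\overline{\varphi_k}]_0^1$. This yields the Christoffel–Darboux-type identity
$$
\frac d{dt}K(t,t)=|K(t,1)|^2-|K(t,0)|^2. \tag{16}
$$
The map $F(t)\mapsto\overline{F(1-t)}$ preserves $V$ and its norm. Hence, $K(1,1)=K(0,0)$ and $|K(t,1)|=|K(1-t,0)|$. Multiply (16) by $t$ and integrate. Using $\int_0^1K(t,t)\,dt=n$ and $\int_0^1|K(t,0)|^2dt=K(0,0)$, we obtain
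$$
\int_0^1t\,|K(t,0)|^2dt=n/2.
$$

Let $S(x)=\int_x^1|K(t,0)|^2dt$. The last identity gives $S(\frac12)\le n$, and Lemma 2 gives $S(x)\le K(0,0)\le3n^2$. For $x\le1/2$, integrating (16) over $[x,\frac12]$ gives $S(x)\le K(x,x)+2S(\frac12)$. By (15), therefore,
$$
S(x)\le\min\big(3n^2,\ C_\eta n^{1+\eta/2}x^{-1/2}\big)\qquad(0<x\le1).
$$
Splitting the following integral at $x=n^{-2}$, we conclude that
$$
\int_0^1\sqrt t\,|K(t,0)|^2dt=\int_0^1\frac{S(x)}{2\sqrt x}\,dx\le C_\eta n^{1+\eta}. \tag{17}
$$

*Step 4: The weighted bound.* Now let $\beta=1/2$ and $n\le1/\varepsilon$. For $F\in V$, we have $F(0)=\int_0^1F(t)\overline{K(t,0)}\,dt$. The Cauchy–Schwarz inequality and (17) give
$$
\frac{|F(0)|^2}{\|F\|^2}\le\int_0^1(\sqrt t+\sqrt2\,\varepsilon)|K(t,0)|^2dt\le C_\eta n^{1+\eta}+3\sqrt2\,n.
$$
By Step 1, $k_n\le C_\eta n^{1+\eta}$ for all $n$ and $\varepsilon$.

For $0<\tau\le1/2$, apply this bound to $F(\tau+(1-\tau)t)$ with $\varepsilon^2=\tau/(1-\tau)$. On $I$, we have $t+2\varepsilon^2\ge\tau+(1-\tau)t$, so a change of variables proves the lemma. The case $\tau=0$ follows by continuity. ∎
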